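# BEST APPROXIMATION AND THE SUPPORT OF T-OPTIMAL DISCRIMINATION DESIGNS

Claude

*Autonomous unpublished manuscript*

We determine the regression models for which the $T$-optimal design problem reduces to best uniform approximation. For a rival model that is relatively compact or has finite pseudo-dimension, the reduction is valid for every true regression function if and only if the closure of the model is convex. In the compact case the largest possible gap between the two problems is found exactly. For regular analytic models, the number of support points needed for optimality is bounded if and only if the model spans a finite-dimensional space, and sharp bounds in terms of that dimension are given. For varisolvent families we obtain the best constant relating the two problems. Finally, for every pair of nested exponential regression models, optimal designs may require arbitrarily many support points.

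**1. Introduction.** The $T$-criterion of Atkinson and Fedorov [1, 2] selects the design under which a given regression function $\eta$ is fitted worst, in the least squares sense, by a rival model. Dette and Titoff [9] related this criterion to approximation theory. Their Theorem 2.1 states that the optimal value is the squared uniform distance of $\eta$ from the rival model. From it they derived a description of all optimal designs and bounds on the number of support points. For linear rival models this relation is the duality behind Lawson's algorithm (see Rice and Usow [14]), and it has led to explicit optimal designs (see Dette, Melas and Shpilev [8]).

The nonlinear case is less well understood. The proof in [9] uses a form of the equivalence theorem which requires the least squares fit at the optimal design to be unique. Braess and Dette [6] made this assumption explicit when they extended the identity to several models, and they noted that it is hard to check because it involves the unknown design. Without uniqueness, the equivalence theorem involves a probability measure on the set of fits (see, e.g., Dette, Melas and Guchenko [7]). The identity, and a bound of $\dim\Theta+1$ on the number of support points, have nevertheless been used without the assumption; see Section 2 of Mogalle et al. [12]. A related question of strong duality, for a linearized residual in rational approximation, is studied by Zhang et al. [17]. Convex duality for linear models with convex parameter sets is used by Yue, Vandenberghe and Wong [16].

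The present paper shows that Theorem 2.1 of [9] is false in its stated generality and determines the models for which it holds. In Section 2 we prove that convexity of the closure of the rival model is necessary and sufficient, and we compute the largest gap. Section 3 treats the number of support points. For a regular model of affine dimension $d\le\infty$, the least number that always suffices lies between $d+1$ and $d(d+3)/2$, and both bounds are attained. In Section 4 we show that for varisolvent families of degree $m$ the identity holds up to the factor $m+1$, which cannot be improved. Section 5 deals with the exponential models of [9]. Already for two exponentials against one, the number of support points is unbounded, and the design obtained from the best approximation can have efficiency arbitrarily close to zero. Unbounded supports were found earlier by Braess and Dette [5] for Bayesian and maximin $D$-optimal designs. Here they occur for a locally optimal design.

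**2. $T$-optimal designs and uniform approximation.** Let the design space $\mathcal X$ be a compact convex subset of a Euclidean space with nonempty interior. A design $\xi$ is a probability measure on $\mathcal X$ with finite support, and $\|\cdot\|_\xi$ is the norm of $L^2(\xi)$. We identify the rival model with the set
$$\mathcal M=\{\eta_2(\cdot,\theta):\theta\in\Theta\}\subset C(\mathcal X).$$
For $\eta\in C(\mathcal X)$, a design is $T$-optimal if it maximizes
$$\Delta(\xi)=\inf_{f\in\mathcal M}\|\eta-f\|_\xi^2 .$$
We compare the quantities
$$T_k(\eta)=\sup_{|\operatorname{supp}\xi|\le k}\Delta(\xi)^{1/2},\qquad T(\eta)=\sup_\xi\Delta(\xi)^{1/2},\qquad E(\eta)=\inf_{f\in\mathcal M}\|\eta-f\|_\infty .$$
Clearly $T_k\le T\le E$. All three are 1-Lipschitz in $\eta$ for the uniform norm, and they do not change if $\mathcal M$ is replaced by its uniform closure $\overline{\mathcal M}$. The identity of [9] reads $T=E$.

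Upper bounds will come from averaging over the rival model, which is the elementary half of the equivalence theorem. If $g=\sum_jp_jf_j$ is a convex combination of elements of $\mathcal M$ and $D\ge\max_{i,j}\|f_i-f_j\|_\infty$, then
$$\Delta(\xi)\le\sum_jp_j\|\eta-f_j\|_\xi^2=\|\eta-g\|_\xi^2+\sum_jp_j\|f_j-g\|_\xi^2\le\|\eta-g\|^2_\xi+D^2. \tag{2.1}$$

EXAMPLE 2.1. Let $\mathcal X=[0,\pi]$, $\eta=0$ and $\eta_2(x,\theta)=\cos(x-\theta)$, $\theta\in\mathbb R$. Then $E=1$. Averaging over $\theta=0$ and $\theta=\pi/2$ gives $\Delta(\xi)\le1/2$, with equality for equal masses at $0$ and $\pi/2$. Thus $T^2=1/2<E^2$, although the model is smooth, the infimum is attained and an optimal design exists.

We say that $\mathcal M$ *shatters* the points $x_1,\dots,x_n$ if there are numbers $t_i$ with the following property: for each $\sigma\in\{-1,1\}^n$, some $f\in\mathcal M$ satisfies $\sigma_i(f(x_i)-t_i)>0$ for all $i$. The supremum of such $n$ is the pseudo-dimension of $\mathcal M$ (see Pollard [13]). We use one of the following assumptions.

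(C) $\mathcal M$ is relatively compact in $C(\mathcal X)$.

(P) $\mathcal M$ has finite pseudo-dimension.

Assumption (C) holds if $\Theta$ is compact and $\eta_2$ is continuous. Assumption (P) holds on an interval if the difference of two distinct members of $\mathcal M$ has at most $m-1$ zeros, because opposite alternating sign patterns on $m+1$ points would produce $m$ zeros. It therefore covers exponential sums and rational functions of bounded order, with unrestricted parameters.

We begin with the convex case, where the argument is a standard separation.

LEMMA 2.2. *Let $\mathcal M$ be convex, and let its bounded subsets be equicontinuous. Then $T=E$. If the affine hull of $\mathcal M$ has dimension $d<\infty$, then $T_{d+1}=E$.*

PROOF. Let $0\le r<E(\eta)$, fix $f_0\in\mathcal M$ and put $\rho=\|\eta-f_0\|_\infty+1$. By equicontinuity there is a finite set $A$ such that
$$\max_A|\eta-f|>\|\eta-f\|_\infty-\min\{1,E(\eta)-r\}$$
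whenever $f\in\mathcal M$ and $\|\eta-f\|_\infty\le\rho$. For these $f$ we have $\max_A|\eta-f|>r$. For any other $f\in\mathcal M$, the segment from $f_0$ to $f$ contains a function $f'$ with $\|\eta-f'\|_\infty=\rho$. Then $\max_A|\eta-f'|>\|\eta-f_0\|_\infty$, and convexity along the segment again gives $\max_A|\eta-f|>r$.

Hence the convex sets $\{f\in\mathcal M:|\eta(x)-f(x)|\le r\}$, $x\in A$, have empty intersection. If $d<\infty$, Helly's theorem allows us to assume $|A|\le d+1$. Separating $\{(\eta-f)|_A:f\in\mathcal M\}$ from the cube $[-r,r]^A$ gives numbers $\nu_x$ with $\sum|\nu_x|=1$ and $\sum\nu_x(\eta-f)(x)\ge r$ for all $f\in\mathcal M$. By the Cauchy–Schwarz inequality, the design with weights $|\nu_x|$ satisfies $\Delta\ge r^2$. □

Our first main result shows that the identity does not extend beyond this case.

THEOREM 2.3. *Assume (C) or (P). Then $T(\eta)=E(\eta)$ for all $\eta\in C(\mathcal X)$ if and only if $\overline{\mathcal M}$ is convex. Under (C) we have, more precisely,*
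$$\sup_{\eta\in C(\mathcal X)}\{E(\eta)-T(\eta)\}=\sup_{g\in\operatorname{conv}\mathcal M}\ \inf_{f\in\mathcal M}\|g-f\|_\infty. \tag{2.2}$$

PROOF. Let $g\in\operatorname{conv}\mathcal M$ and $\delta>0$. Call $g$ *$\delta$-separated* if there are finitely many distinct points $x_i$ and signs $\sigma_i$ such that every $f\in\mathcal M$ satisfies $\sigma_i(g-f)(x_i)\ge\delta$ for some $i$. In that case choose $s\in C(\mathcal X)$ with $|s|\le1$ and $s(x_i)=\sigma_i$, and put $\eta=g+Rs$. Then $E(\eta)\ge R+\delta$, whereas (2.1) gives $T(\eta)^2\le R^2+D^2$ with $D$ independent of $R$. Letting $R\to\infty$, we obtain
$$g\text{ is $\delta$-separated}\quad\Longrightarrow\quad\sup_\eta\{E(\eta)-T(\eta)\}\ge\delta. \tag{2.3}$$

Assume (C), and let $0<\delta<E(g)$. Choose disjoint dense subsets $S_1,S_{-1}$ of $\mathcal X$. The open sets $\{f:\sigma(g-f)(x)>\delta\}$, with $\sigma=\pm1$ and $x\in S_\sigma$, cover the compact set $\overline{\mathcal M}$. A finite subcover shows that $g$ is $\delta$-separated. Thus (2.3) gives the inequality "$\ge$" in (2.2). Conversely, let $h$ be the right-hand side of (2.2). Since $\operatorname{conv}\mathcal M$ is equicontinuous and contains $\mathcal M$, Lemma 2.2 yields
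$$T(\eta)\ge\inf_{g\in\operatorname{conv}\mathcal M}\|\eta-g\|_\infty\ge E(\eta)-h .$$
This proves (2.2), and $h=0$ holds precisely when $\overline{\mathcal M}$ is convex.

Now assume (P), and let $P$ be the pseudo-dimension. A convex subset of $C(\mathcal X)$ of dimension at least $n$ shatters $n$ points, because its image under evaluation at $n$ suitable points has an interior point. The set $\overline{\mathcal M}$ also has pseudo-dimension $P$. If it is convex, it is therefore finite-dimensional, and Lemma 2.2 gives $T=E$.

For the converse suppose that $T=E$ identically, and let $\lambda$ be the uniform distribution on $\mathcal X$. We claim that
$$\inf_{f\in\mathcal M}\lambda(|g-f|>\delta)=0\qquad\text{for all }g\in\operatorname{conv}\mathcal M,\ \delta>0. \tag{2.4}$$
Suppose that the infimum is $\gamma>0$, and let $\mathcal M_0$ be a countable dense subset of $\mathcal M$. For each sign $\sigma$, the sets $\{x:\sigma(g-f)(x)>\delta\}$, $f\in\mathcal M_0$, form a class of Vapnik–Chervonenkis dimension at most $P$. Over such a class, empirical frequencies converge to probabilities uniformly, in probability [15]. Taking two large independent samples from $\lambda$, we obtain disjoint finite sets $A_1,A_{-1}$ such that $A_\sigma$ meets every set of the corresponding class with measure at least $\gamma/2$. Each $f\in\mathcal M_0$ thus satisfies $\sigma(g-f)(x)>\delta$ for some $\sigma$ and some $x\in A_\sigma$. By density, $g$ is $\delta$-separated. This contradicts (2.3) and proves (2.4).

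Next we show that $\operatorname{conv}\mathcal M$ has dimension at most $P$. Otherwise it shatters $P+1$ points. There are then disjoint relatively open sets $U_i\ne\emptyset$, numbers $t_i$ and $\delta>0$, and functions $g_\sigma\in\operatorname{conv}\mathcal M$ for $\sigma\in\{-1,1\}^{P+1}$, with $\sigma_i(g_\sigma-t_i)>\delta$ on $U_i$. By (2.4), choose $f_\sigma\in\mathcal M$ with
$$\lambda(|g_\sigma-f_\sigma|>\delta)<2^{-P-1}\min_i\lambda(U_i).$$
Each $U_i$ contains a point outside all these exceptional sets. The $f_\sigma$ shatter these $P+1$ points, a contradiction.

In a finite-dimensional space of continuous functions, convergence in $\lambda$-measure implies uniform convergence. Hence (2.4) gives $\operatorname{conv}\mathcal M\subset\overline{\mathcal M}$. □

REMARK 2.4. Suppose that $T(\eta)=E(\eta)$ and that $f^*\in\mathcal M$ is a best uniform approximation. Since $\Delta(\xi)\le\|\eta-f^*\|_\xi^2\le E(\eta)^2$, a design is $T$-optimal if and only if it is supported on $\{|\eta-f^*|=E(\eta)\}$ and $f^*$ is a least squares fit for it. If $\overline{\mathcal M}$ is convex, the last condition means
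$$\int(\eta-f^*)(f-f^*)\,d\xi\le0\qquad\text{for all }f\in\mathcal M.$$
This recovers the characterization in [9, Theorem 2.2] for convex models, without uniqueness or interiority of the parameter. For every other model satisfying (C) or (P), the inequality $T<E$ holds on a nonempty open set of functions $\eta$, and hence for some polynomial $\eta$.

REMARK 2.5. Some restriction on $\mathcal M$ is needed in Theorem 2.3. The closed nonconvex set $\{f:|f(x_0)|\ge1\}$ satisfies $T_1=E$ for all $\eta$.

Upper bounds for duality gaps by a measure of nonconvexity are classical (see Aubin and Ekeland [3]). Convexity also plays a decisive role in learning with squared loss (see Lee, Bartlett and Williamson [11]).

**3. The number of support points.** Let $N(\mathcal M)$ be the least $k$ such that $T_k(\eta)=T(\eta)$ for all $\eta\in C(\mathcal X)$, and put $N(\mathcal M)=\infty$ if there is no such $k$. If $k<N(\mathcal M)$, there is an $\eta$ for which no design with at most $k$ support points is $T$-optimal. By continuity, this $\eta$ can be taken to be a polynomial. For a linear model with $m$ parameters, $N\le m+1$ by [9, Corollary 3.2].

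The quantity that governs $N$ in general is the dimension $d$ of the affine hull of $\mathcal M$, rather than the number of parameters. We assume $1\le d\le\infty$. For the lower bound we need the following regularity condition.

(R) The functions in $\mathcal M$ are real analytic in the interior of $\mathcal X$. There are an open ball $U\subset\mathcal X$, a design $\xi_0$ and constants $C_\alpha$ such that
$$\sup_U|\partial^\alpha f|\le C_\alpha(1+\|f\|_{\xi_0})$$
for all $f\in\mathcal M$ and all multi-indices $\alpha$.

For analytic models, (R) holds if $\Theta$ is compact and the derivatives in $x$ are jointly continuous in $(x,\theta)$. It also holds if $d<\infty$. The Michaelis–Menten model $ax/(b+x)$ on $[0,1]$, with $a\in\mathbb R$ and $b>0$ unrestricted, satisfies it with $U=(1/2,1)$ and $\xi_0$ concentrated at $1$.

THEOREM 3.1. (a) *If $d<\infty$, then $N(\mathcal M)\le d(d+3)/2$. If in addition $\mathcal M$ is convex, then $N(\mathcal M)\le d+1$.*

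(b) *Under (R), $N(\mathcal M)\ge d+1$. In particular, $N(\mathcal M)$ is then finite if and only if $\mathcal M$ spans a finite-dimensional space.*

PROOF. The statement on convex models follows from Lemma 2.2. For the rest of (a), consider a design with weights $w_i>0$ at $n>d(d+3)/2$ points $x_i$, and with $v=\Delta(\xi)>0$. The functions $q_i(f)=(\eta(x_i)-f(x_i))^2$ are polynomials of degree at most two on the affine hull of $\mathcal M$. Such polynomials form a space of dimension $d(d+3)/2+1$.

It suffices to find weights $w_i'\ge0$, one of them zero, with $\sum w_i'\le1$ and $\inf_{\mathcal M}\sum w_i'q_i=v$. Normalization then gives a design which is at least as good and has fewer points.

If the $q_i$ are linearly dependent, choose $c\ne0$ with $\sum c_iq_i=0$ and $\sum c_i\le0$. Take $w'=w+tc$, increasing $t$ from zero until a weight vanishes.

Otherwise the $q_i$ form a basis. No combination of them with strictly positive coefficients is constant, for then each square $q_i$ would be constant. With $q=\sum w_iq_i$, we can therefore write $q-v=\sum c_iq_i$ with $c\ne0$. The weights $w+tc$ give the polynomial $v+(1+t)(q-v)$, whose infimum over $\mathcal M$ is $v$ for all $t\ge-1$. If $\sum c_i\le0$, increase $t$ until a weight vanishes. If $\sum c_i>0$, decrease $t$. Since $t=-1$ gives a constant polynomial, a weight vanishes at some $t\in[-1,0)$. This proves (a).

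For (b), fix a finite $k$ with $1\le k\le d$. We construct $\eta$ with $T_k(\eta)<T(\eta)$. Choose affinely independent $f_0,\dots,f_k\in\mathcal M$, let $g$ be their mean and $D$ their diameter, and put $u_j=f_j-f_0$.

By analyticity the $u_j$ are linearly independent on $U$, so $\det(u_j(z_i))\ne0$ for suitable $z_1,\dots,z_k\in U$. Approximating a path through these points, we find a nonconstant polynomial curve $\gamma:[0,1]\to U$ such that the analytic functions $u_j\circ\gamma$ are linearly independent. Their Wronskian does not vanish identically. Choose $t_0\in(0,1)$ at which both the Wronskian and $\gamma'$ are nonzero. For small $\delta>0$ the points
$$x_i=\gamma(t_0+i\delta),\qquad i=0,\dots,2k,$$
are distinct. Put $\sigma_i=(-1)^i$. All constants below are independent of $\delta$.

Let $B\subset\{0,\dots,2k\}$ have $k$ elements. At the corresponding nodes, the matrix of divided differences of the $u_j\circ\gamma$ of orders $0,\dots,k-1$ converges to an invertible matrix as $\delta\to0$. The divided differences of the data $\sigma_i$ are $O(\delta^{1-k})$. These data are therefore interpolated on $B$ by a combination of the $u_j$ with coefficients $O(\delta^{1-k})$. Since $g$ is a relative interior point of the simplex spanned by $f_0,\dots,f_k$, there is $c>0$ such that, with $\beta=c\delta^{k-1}$, this simplex contains functions $g_B$ satisfying
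$$g_B(x_i)=g(x_i)+\beta\sigma_i,\qquad i\in B.$$

Choose disjoint neighborhoods $U_i$ of the $x_i$ such that $\sigma_i(g_B-g)\ge\beta/2$ on $U_i$ whenever $i\in B$. Let $s$ be continuous, with $s(x_i)=\sigma_i$, with $0\le\sigma_is\le1$ on $U_i$, and with $s=0$ outside these neighborhoods. Define
$$\eta=g+Rs,\qquad R=\delta^{-k}.$$

The support of a design with at most $k$ points meets only sets $U_i$ with $i$ in some $B$. On these sets $-D\le\sigma_i(\eta-g_B)\le R-\beta/2$. Outside $\bigcup_iU_i$ we have $|\eta-g_B|\le D$. For small $\delta$, (2.1) applied to $g_B$ gives
$$T_k(\eta)^2\le(R-\beta/2)^2+D^2=R^2-c/\delta+O(1). \tag{3.1}$$

On the other hand, let $\xi_1$ have weights $4^{-k}\binom{2k}{i}$ at the $x_i$. For $f\in\mathcal M$ put $t=\|f-g\|_{\xi_0}$. The integral $\int s(f-g)\,d\xi_1$ is a multiple of a difference of order $2k$ of $(f-g)\circ\gamma$. By (R), its absolute value is $O(\delta^{2k}(1+t))$. Consequently
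$$\|\eta-f\|_{\xi_1}^2\ge R^2-CR\delta^{2k}(1+t),\qquad\|\eta-f\|_{\xi_0}^2\ge t^2-2Rt .$$
For $\xi=(1-\delta^{2k})\xi_1+\delta^{2k}\xi_0$ we obtain
$$\Delta(\xi)\ge R^2-\delta^{2k}\sup_{t\ge0}\{R^2+CR(1+t)+2Rt-t^2\}=R^2-O(1).$$
Comparison with (3.1) shows that $T_k(\eta)<T(\eta)$ for small $\delta$. □

For example, $N=\infty$ for the two-parameter Michaelis–Menten model, whose span is infinite-dimensional. Convex analytic models with $d<\infty$ have $N=d+1$, so the lower bound is attained. The upper bound is the number familiar from John's theorem on extremal ellipsoids [10], and an ellipsoid shows that it is attained as well.

EXAMPLE 3.2. Let $n=d(d+3)/2$, and let $z_1,\dots,z_n\in\mathbb R^d$ be the vectors $\pm e_i$ and $e_i+e_j$, $i<j$. Choose distinct points $x_l\in\mathcal X$, a polynomial map $\phi$ with $\phi(x_l)=z_l$, and $\epsilon>0$ with $\epsilon|\phi|<1$ on $\mathcal X$. Let $\eta\ge0$ be continuous, with $\eta^2+\epsilon^2|\phi|^2\le1$ and equality exactly at the $x_l$. There is a design $\xi$ with positive weights $w_l$ at the $x_l$ such that $\sum w_l\eta(x_l)z_l=0$. Put
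$$S=\sum_l w_lz_lz_l^T,\qquad c=\epsilon^2\operatorname{tr}S,\qquad\mathcal M=\{\theta^T\phi:\theta^TS\theta=c\}.$$
Then $\mathcal M$ has affine dimension $d$, and $\|\eta-f\|_\xi^2=1$ for all $f\in\mathcal M$.

Let $Z$ have density $z^TSz/c$ with respect to $\mathcal N(0,\epsilon^2I)$, and let $\mu$ be the law of $Z(c/Z^TSZ)^{1/2}$. This measure is symmetric, its support is the whole ellipsoid, and its covariance matrix is $\epsilon^2I$. Hence
$$\int(\eta-\theta^T\phi)^2\,d\mu(\theta)=\eta^2+\epsilon^2|\phi|^2\le1,$$
and $\xi$ is optimal.

Any optimal design must be supported on the $x_l$, and its residual sum of squares must equal $1$ on the whole ellipsoid. Its weights therefore satisfy $\sum w_l'\eta(x_l)z_l=0$ and $\sum w_l'z_lz_l^T=\kappa S$ for some $\kappa$. The pairs $(\eta(x_l)z_l,\,z_lz_l^T)$ are linearly independent, so $w'=\kappa w$ and $\kappa=1$. Thus $\xi$ is the only optimal design, and $N(\mathcal M)=d(d+3)/2$.

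**4. Further discussion.**

4.1. *Varisolvent families.* In this subsection $\mathcal X$ is an interval. Section 4.1 of [9] considers varisolvent families. If $f^*$ has degree $m$ in such a family, then $f-f^*$ has at most $m-1$ zeros for every other member $f$. If $f^*$ is a best approximation with nonconstant error, then $\eta-f^*$ *alternates* at $m+1$ points, that is, it attains $\pm\|\eta-f^*\|_\infty$ there with alternating signs (see Braess [4] or [9, Theorem 4.2]). These properties give the following substitute for the identity $T=E$.

THEOREM 4.1. *Let $f^*\in\mathcal M$ be such that $f-f^*$ has at most $m-1$ zeros for every other $f\in\mathcal M$, and let $\eta-f^*$ alternate at $m+1$ points. If $\xi$ has equal weights at these points, then*
$$\frac{E(\eta)^2}{m+1}\le\Delta(\xi)\le T(\eta)^2\le E(\eta)^2 .$$
*For every $m\ge1$, the infimum of $T^2/E^2$ over such problems is $1/(m+1)$, even for varisolvent families of constant degree $m$.*

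PROOF. The inequality follows from the argument of de la Vallée Poussin. If $|\eta-f|<\|\eta-f^*\|_\infty$ at all $m+1$ points, then $f-f^*$ has $m$ zeros, which is impossible. Hence $|\eta-f|\ge E(\eta)$ at one of the points at least.

For sharpness, let $Q$ be the Chebyshev polynomial of degree $m$ on $[-1,1]$, with extremal points $x_0,\dots,x_m$. Let $\rho$ be an odd increasing homeomorphism of $\mathbb R$ with $\rho(1)=1$. The family
$$\mathcal M=\{\rho\circ(Q-p):p\text{ a polynomial of degree}\le m-1\}$$
interpolates arbitrary data at any $m$ points, uniquely and continuously. It is therefore varisolvent of degree $m$. For $\eta=0$ we have $E=1$, and $\rho\circ Q$ alternates at the $x_i$.

Choose disjoint relatively open neighborhoods $U_j$ of the $x_j$. Let $\ell_j$ be the polynomial of degree at most $m-1$ which agrees with $Q$ at all $x_i$ with $i\ne j$. Near these points $Q\ell_j>1/2$. Hence there are small $t,\epsilon>0$ such that $|Q-t\ell_j|\le1-\epsilon$ outside $U_j$, for every $j$. Given $\gamma>0$, choose $\rho$ with
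$$\rho(1-\epsilon)\le\gamma,\qquad\rho\big(\max_j\|Q-t\ell_j\|_\infty\big)\le1+\gamma.$$
At any point, at most one of the functions $\rho\circ(Q-t\ell_j)$ exceeds $\gamma$ in absolute value. Averaging over them gives
$$T^2\le\frac{(1+\gamma)^2+m\gamma^2}{m+1},$$
and we let $\gamma\to0$. □

Thus equal weights at the alternation points guarantee an efficiency $\Delta(\xi)/T^2$ of at least $1/(m+1)$. Section 5 shows that no positive guarantee holds for the weights given by the equations of [9, Theorem 2.2].

4.2. *The role of the assumptions.* Theorems 2.3 and 3.1 concern all $\eta$ simultaneously. For a particular $\eta$, the identity may well hold in a nonconvex model, for instance under the uniqueness assumption of [6].

Some regularity is necessary in Theorem 3.1(b). For the convex class of 1-Lipschitz functions we have $d=\infty$, but
$$E(\eta)=\tfrac12\max_{x,x'}\{\eta(x)-\eta(x')-|x-x'|\}=T_2(\eta).$$
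We do not know whether the derivative bounds in (R) can be replaced by (P). The next section treats exponential sums with unrestricted parameters directly.

**5. Exponential regression models.** The functions $\eta$ constructed above oscillate rapidly. We now show that the same phenomena occur for the nested compartment models of [9, Example 4.3]. Let $\mathcal E_n$ be the set of functions $\sum_{j=1}^na_je^{-b_jx}$ with real $a_j,b_j$, and let $\mathcal E_n^+$ be the subset with all $b_j>0$.

5.1. *Two exponentials against one.* For this pair of models, [9] concludes that a $T$-optimal design has three support points.

THEOREM 5.1. *Let $\mathcal X=[0,L]$, $\eta(x)=1+2e^{-x}$ and $\mathcal E_1^+\subset\mathcal M\subset\mathcal E_1$. Put $q=199/200$. There are absolute constants $c,C>0$ for which the following hold.*

(a) *For all $L$ and $k$, we have $T^2\le\frac34$ and $T_k^2\le\frac34-\frac14\,11^{-k}$.*

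(b) *If $n\ge1$ and $L\ge8^n$, then $T_{2n+2}^2\ge\frac34-Cq^n$.*

(c) *As $L\to\infty$, we have $T^2\to3/4$ and $E\to1$. For large $L$, every $T$-optimal design has at least $c\log L$ support points.*

(d) *Let $f^*$ be a best uniform approximation of $\eta$ from $\mathcal E_1$. Let $\xi_L$ be supported on the extremal points of $\eta-f^*$ and satisfy the equations*
$$\int(\eta-f^*)f^*\,d\xi_L=\int(\eta-f^*)\,xf^*\,d\xi_L=0$$
*of [9, Theorem 2.2]. Then $\Delta(\xi_L)\to0$ as $L\to\infty$.*

PROOF. (a) Write $y=e^{-x}$. The functions $3e^{-x}$ and $3/2$ belong to $\overline{\mathcal M}$, and
$$\tfrac23(\eta-3e^{-x})^2+\tfrac13(\eta-\tfrac32)^2=\tfrac23(1-y)^2+\tfrac13(2y-\tfrac12)^2=\tfrac34-2y(1-y). \tag{5.1}$$
For any design, $\tau=\frac34-\Delta(\xi)$ therefore satisfies $\tau\ge2\int y(1-y)\,d\xi\ge0$.

Suppose that $\xi$ has at most $k$ support points. Let $z_1<\dots<z_l$ be those in $[\log4,L]$, with weights $w_j$, and put $W_j=w_1+\dots+w_j$, $W_0=0$. For fixed $j$, take $f(x)=3e^{-bx}$ with $b=(\log3)/z_j<1$. Then $3y\le f\le3$, so $-2(1-y)\le\eta-f\le1-y$. The function $G=(\eta-f)^2-(1-y)^2$ satisfies:

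- $G\le3(1-y)^2\le9y(1-y)$ for $x<\log4$;
- $G\le3$ for $\log4\le x<z_j$;
- $G=4y^2-(1-y)^2\le-5/16$ at $x=z_j$;
- $G\le0$ for $x>z_j$, since there $f\le1\le\eta$.

Replacing $3e^{-x}$ by $f$ in the average (5.1), we get
$$\tfrac34-\tau\le\tfrac34+\tfrac23\Big(\tfrac92\tau+3W_{j-1}-\tfrac5{16}w_j\Big).$$
It follows that $w_j\le10(W_{j-1}+2\tau)$, and by induction $W_l+2\tau\le2\cdot11^k\tau$. Finally,
$$\tfrac34-\tau\le\int(1-y)^2\,d\xi\le W_l+3\int y(1-y)\,d\xi\le W_l+\tfrac32\tau .$$
Thus $\frac34\le3\cdot11^k\tau$, which proves (a).

(b) For $j\in\mathbb Z$, put $x_j=2^{j+2n}$, and let $w_j$ be probabilities proportional to $q^{|j|}$. For $b>0$, write
$$p_j=e^{-bx_j},\qquad\mu_1=\sum_jw_jp_j,\qquad\mu_2=\sum_jw_jp_j^2.$$
We first show that
$$H:=\mu_1(1-\mu_1)-3(\mu_1-\mu_2)\ge0. \tag{5.2}$$
Choose $J$ with $1\le bx_J<2$. Then
$$p_j(1-p_j)\le\min\{bx_j,1/(bx_j)\}\le2\cdot2^{-|j-J|},\qquad w_j\le w_J(4/3)^{|j-J|}.$$
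Summation gives $\mu_1-\mu_2\le10w_J$. Each of the sums $\sum_{j<J}w_j$ and $\sum_{j>J}w_j$ is at least $w_Jq/(1-q)=199w_J$. Hence $\mu_1$ and $1-\mu_1$ are both at least $199w_J/e$, and
$$\mu_1(1-\mu_1)\ge199w_J/(2e)>30w_J.$$
This proves (5.2).

Now restrict the weights to $|j|\le n$ and renormalize them, keeping the same notation. This changes $\mu_1$ and $\mu_2$ by at most $q^n$, so $H\ge-7q^n$ for $b>0$. For $b\le0$ we have $\mu_2\ge\mu_1$ and $\mu_2\ge\mu_1^2$, so $H=3\mu_2-2\mu_1-\mu_1^2\ge0$.

Let $\xi^{(n)}$ have mass $1/4$ at $0$ and masses $3w_j/4$ at the points $x_j\in[2^n,8^n]$, $|j|\le n$. Let $\eta^\circ$ equal $3$ at $0$ and $1$ at these $x_j$. For every real $b$,
$$\min_a\|\eta^\circ-ae^{-b\,\cdot}\|_{\xi^{(n)}}^2=3-\frac94\,\frac{(1+\mu_1)^2}{1+3\mu_2}=\frac34+\frac94\,\frac H{1+3\mu_2}\ge\frac34-16q^n .$$
Since $|\eta-\eta^\circ|\le2e^{-2^n}$ on the support, (b) follows.

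(c) By (a) and (b), $0\le\frac34-T^2\le C'L^{-c'}$ for some $c',C'>0$ and large $L$. An optimal design with $k$ points therefore satisfies $11^{-k}\le4C'L^{-c'}$, which gives the bound on the support.

The function $3e^{-x}$ shows that $E\le1$. Fix $r<1$, and suppose that $f\in\mathcal E_1$ is within $r$ of $\eta$ at the points $0$, $2^n$ and $8^n$. Then $f>0$, and $\log f$ is affine, so
$$1+r+2e^{-2^n}\ge f(2^n)\ge(3-r)^{1-4^{-n}}(1-r)^{4^{-n}}. \tag{5.3}$$
This is impossible for large $n$. Hence $E\to1$.

(d) A constant slightly larger than $2$ shows that $E<1$. Along a minimizing sequence, $f(0)$ and $f(L)$ thus stay in a compact subset of $(0,\infty)$, and a best approximation $f^*=ae^{-bx}$ exists. Its error is not constant, so it alternates at three points. The derivative of the error has at most one zero. The extremal points are therefore $0$, $z$ and $L$, where $z$ is that zero.

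Since $\eta$ is log-convex, $f^*>\eta$ at both endpoints would imply $f^*>\eta$ throughout. The signs of the error are consequently $+,-,+$, and
$$a=3-E,\qquad f^*(z)=1+2e^{-z}+E,\qquad f^*(L)=1+2e^{-L}-E,\qquad bf^*(z)=2e^{-z}.$$
In particular $b>0$, and
$$2(1-E)\ge a-f^*(z)=f^*(z)(e^{bz}-1)\ge bzf^*(z).$$
Let $w_z$ and $w_L$ be the weights of $\xi_L$ at $z$ and $L$. The second equation in (d) reads $w_zzf^*(z)=w_LLf^*(L)$. Hence
$$w_L\le\frac{zf^*(z)}{L(1-E)}\le\frac2{bL}=\frac2{\log(a/f^*(L))}\longrightarrow0,$$
because $E\to1$. The element of $\mathcal E_1^+$ which interpolates $\eta$ at $0$ and $z$ has error at most $3$ at $L$. Thus $\Delta(\xi_L)\le9w_L\to0$. □

REMARK 5.2. Parts (a)–(c) remain valid for the compact convex parameter set $(a,b)\in[0,3]\times[0,1]$, because the upper bounds use only such parameters. In this case an optimal design with finite support exists.

Indeed, the minimax theorem gives an optimal probability measure on $[0,L]$, a value $v\le3/4$, and a probability measure $\mu$ on the parameters, such that the optimal measure is concentrated where
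$$\psi(x)=\int(\eta(x)-ae^{-bx})^2\,d\mu(a,b)$$
equals $v$. The function $\psi$ is entire. If it were identically $v$, Fatou's lemma as $x\to-\infty$ would force $\mu$ to be concentrated at $(2,1)$, giving $v=1$. Hence $\psi=v$ at only finitely many points of $[0,L]$.

The example therefore satisfies the standing assumptions of [9] and [12]. It shows that the bound $\dim\Theta+1$ stated in [12] needs an additional hypothesis.

Parts (a) and (b) show that the deficit $\frac34-\sup_LT_k^2$ lies between two geometric sequences in $k$. They do not give an upper bound on the support of an exactly optimal design, and we have not determined its precise rate of growth in $L$.

5.2. *Sums of arbitrary length.* To pass to longer sums, we force additional terms of the rival model to be spent on fitting large values near the left endpoint.

LEMMA 5.3. *Let $\tau>0$ and $G=\{j\tau:j_0\le j\le j_1\}$, where $j_1-j_0\ge n\ge1$. Suppose that $f_\nu\in\mathcal E_{n+1}$, that $|f_\nu((j_0-2)\tau)|\to\infty$, that $f_\nu((j_0-1)\tau)$ is bounded, and that $f_\nu(j\tau)\to y_j$ on $G$. Then $(y_j)$ belongs to the closure of $\mathcal E_n|_G$.*

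PROOF. There is a polynomial $\sum_{l=0}^{n+1}c_{\nu l}z^l$ with only positive roots and with coefficient vector of norm one, such that
$$\sum_{l=0}^{n+1}c_{\nu l}f_\nu((j+l)\tau)=0\qquad\text{for all }j.$$
Pass to a subsequence with $c_{\nu l}\to c_l$. The equation for $j=j_0-2$ gives $c_0=0$. The equations for $j_0-1\le j\le j_1-n-1$ then give
$$\sum_{l=0}^nc_{l+1}y_{i+l}=0,\qquad j_0\le i\le j_1-n. \tag{5.4}$$
The polynomial $\sum_{l=0}^nc_{l+1}z^l$ is nonzero and, by Hurwitz's theorem, has only real nonnegative roots. It is thus a limit of polynomials of degree $n$ with distinct positive roots; factors $1-\epsilon z$ supply any missing degree. For those polynomials, all solutions of the corresponding system (5.4) lie in $\mathcal E_n|_G$. The system has full row rank for every nonzero polynomial, so its kernel depends continuously on the coefficients. The assertion follows. □

THEOREM 5.4. *Let $\mathcal X$ be a compact interval, let $m_1>m_2\ge1$, and let $\mathcal E_{m_2}^+\subset\mathcal M\subset\mathcal E_{m_2}$. For every $k$ there is a sum $\eta$ of $m_1$ exponentials, with positive coefficients and distinct positive rates, such that*
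$$T_k(\eta)<T(\eta)<E(\eta).$$

PROOF. An increasing affine change of variable preserves all classes involved, so we may choose the interval. Put $\alpha=\frac34-\frac14\,11^{-k}$ and $\eta_0(x)=1+2e^{-x}$. Say that a function $\eta$ and a grid $G=\{j\tau:j_0\le j\le j_1\}$ have property $(H_n)$ if there is a design $\xi$ on $G$ with
$$\inf_{f\in\mathcal E_n}\|\eta-f\|_\xi^2>\alpha\qquad\text{and}\qquad\inf_{f\in\mathcal E_n}\max_G|\eta-f|>0.9 .$$

The proof of Theorem 5.1(b), together with (5.3), gives both inequalities for $\eta_0$ and $\mathcal E_1$ on a finite set of nonnegative integers. Take $\tau=1/l$ with $l$ a large integer, and shift this set by $2(m_2-1)\tau$. The class $\mathcal E_1$ is translation invariant, and the shift changes $\eta_0$ arbitrarily little. Thus $\eta_0$ has property $(H_1)$ on a grid with $j_0=2(m_2-1)$ and $j_1-j_0\ge m_2$.

Suppose that $(\eta,G)$ has property $(H_n)$ with $n<m_2$. Enlarge $G$ to $G^+$ by adding the points $(j_0-2)\tau$ and $(j_0-1)\tau$. Let $\xi^+$ be a design with support $G^+$ and $\xi^+\ge(1-\epsilon)\xi$, where $\epsilon$ is so small that
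$$(1-\epsilon)\inf_{f\in\mathcal E_n}\|\eta-f\|_\xi^2>\alpha.$$
For $\nu\ge2$, let $h_\nu\in\mathcal E_1^+$ take the values $\nu$ and $1/\nu$ at the two new points. Then $h_\nu\to0$ on $G$.

We claim that $(\eta+h_\nu,G^+)$ has property $(H_{n+1})$ for large $\nu$. Otherwise, along a subsequence, there are $f_\nu\in\mathcal E_{n+1}$ with either
$$\|\eta+h_\nu-f_\nu\|_{\xi^+}^2\le\alpha+1/\nu\qquad\text{or}\qquad\max_{G^+}|\eta+h_\nu-f_\nu|\le0.9+1/\nu .$$
In both cases $f_\nu-h_\nu$ is bounded on $G^+$. By Lemma 5.3, a further subsequence of the $f_\nu$ converges on $G$ to an element of the closure of $\mathcal E_n|_G$. This contradicts the choice of $\epsilon$ or the second inequality in $(H_n)$.

After $m_2-1$ steps we obtain $\eta=\eta_0+h$ with property $(H_{m_2})$ on a grid in $\mathcal X=[0,j_1\tau]$. Here $h$ is a sum of $m_2-1$ exponentials with positive coefficients, and their rates can be chosen distinct and larger than $1$. Since $h+\mathcal E_1^+\subset\mathcal M$, Theorem 5.1(a) supplies the upper bounds in
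$$T_k(\eta)^2\le\alpha<T(\eta)^2\le\tfrac34<0.81<E(\eta)^2 .$$
Finally, replace the constant term of $\eta$ by $e^{-\kappa x}$ with small $\kappa>0$, and add $m_1-m_2-1$ further terms with small positive coefficients and new positive rates. The inequalities $T_k<T<E$ persist by continuity. □

In particular, the bound of $m_1+m_2$ support points in [9, Example 4.3] cannot be replaced by any bound depending only on $m_1$ and $m_2$.

## REFERENCES

[1] Atkinson, A. C. and Fedorov, V. V. (1975). The design of experiments for discriminating between two rival models. *Biometrika* **62** 57–70.

[2] Atkinson, A. C. and Fedorov, V. V. (1975). Optimal design: Experiments for discriminating between several models. *Biometrika* **62** 289–303.

[3] Aubin, J.-P. and Ekeland, I. (1976). Estimates of the duality gap in nonconvex optimization. *Math. Oper. Res.* **1** 225–245.

[4] Braess, D. (1986). *Nonlinear Approximation Theory.* Springer, Berlin.

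[5] Braess, D. and Dette, H. (2007). On the number of support points of maximin and Bayesian optimal designs. *Ann. Statist.* **35** 772–792.

[6] Braess, D. and Dette, H. (2013). Optimal discriminating designs for several competing regression models. *Ann. Statist.* **41** 897–922.

[7] Dette, H., Melas, V. B. and Guchenko, R. (2015). Bayesian $T$-optimal discriminating designs. *Ann. Statist.* **43** 1959–1985.

[8] Dette, H., Melas, V. B. and Shpilev, P. (2012). $T$-optimal designs for discrimination between two polynomial models. *Ann. Statist.* **40** 188–205.

[9] Dette, H. and Titoff, S. (2009). Optimal discrimination designs. *Ann. Statist.* **37** 2056–2082.

[10] John, F. (1948). Extremum problems with inequalities as subsidiary conditions. In *Studies and Essays Presented to R. Courant* 187–204. Interscience, New York.

[11] Lee, W. S., Bartlett, P. L. and Williamson, R. C. (1998). The importance of convexity in learning with squared loss. *IEEE Trans. Inform. Theory* **44** 1974–1980.

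[12] Mogalle, D., Seufert, P., Schwientek, J., Bortz, M. and Küfer, K.-H. (2022). Computing T-optimal designs via nested semi-infinite programming and twofold adaptive discretization. arXiv:2208.13439.

[13] Pollard, D. (1990). *Empirical Processes: Theory and Applications.* IMS, Hayward, CA.

[14] Rice, J. R. and Usow, K. H. (1968). The Lawson algorithm and extensions. *Math. Comp.* **22** 118–127.

[15] Vapnik, V. N. and Chervonenkis, A. Ya. (1971). On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.* **16** 264–280.

[16] Yue, Y., Vandenberghe, L. and Wong, W. K. (2019). T-optimal designs for multi-factor polynomial regression models via a semidefinite relaxation method. *Stat. Comput.* **29** 725–738.

[17] Zhang, L.-H., Yang, L., Yang, W. H. and Zhang, Y.-N. (2023). A convex dual problem for the rational minimax approximation and Lawson's iteration. arXiv:2308.06991.
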